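\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Perfect plasticity versus damage: a short proof]{Perfect plasticity versus damage in one dimension: a short proof through the total compliance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonhomme identified the limit of the Francfort--Garroni damage evolutions of a bar whose damaged stiffness vanishes while its toughness diverges, and characterized the boundary data for which this limit is perfectly plastic. We give a short and elementary proof of both results, under the same hypotheses. It rests on one formula, valid before the limit is taken: along every evolution, the total compliance of the bar is an explicit function of the largest elongation imposed so far. The uniform bounds, the absolute continuity in time, the Griffith law and the plasticity criterion all follow from this formula. Neither $\Gamma$-convergence nor relaxation theory is used.
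\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreversibility and singular limits of variational evolutions}
The $\Gamma$-limit of a family of static energies need not govern the limit of the associated rate-independent evolutions. Sufficient conditions for it to do so are given in \cite{MRS}, and the interplay between stored and dissipated energies is examined in \cite{BCGS} for a composite bar undergoing damage. The brittle damage model of Francfort and Marigo \cite{FM} provides a striking example. When the damaged stiffness is of order $\e$ and the toughness of order $1/\e$, Babadjian, Iurlano and Rindler \cite{BIR} showed that the static energies converge to that of Hencky plasticity. Bonhomme \cite{B} then proved that, already in dimension one, the corresponding evolutions of Francfort and Garroni \cite{FG} converge to an evolution which is in general not perfectly plastic. This note is devoted to a simpler proof of her result.

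\subsection{Motivation and results}
Fix $L,T,\kappa,a_0,a_1>0$ and a boundary displacement $w\in AC([0,T];H^1(\R))$. The bar $(0,L)$ has sound stiffness $a_1$, damaged stiffness $\e a_0$ and toughness $\kappa/\e$. Its state consists of a displacement $u_\e$, a volume fraction of sound material $\Theta_\e$ and a stiffness $a_\e$, which evolve according to Definition \ref{def:FG} below. The stress $\sigma_\e:=a_\e u_\e'$ turns out to be constant in space. We write
$$
g(t):=w(t)(L)-w(t)(0),\qquad m(t):=\max_{[0,t]}|g|,\qquad k:=\sqrt{2\kappa a_0},\qquad C_*:=\frac{L}{a_1}
$$
for the imposed elongation, its running maximum, the yield stress and the compliance of the sound bar.

The first statement is \cite[Theorem 1.1]{B}, with the addition of formula \eqref{eq:limit}.

\begin{thm}\label{thm:damage}
Let $(u_\e,\Theta_\e,a_\e)$ be brittle damage evolutions, with $\e\searrow0$. There are a subsequence and an absolutely continuous map
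$$
(u,e,p,\sigma,\mu):[0,T]\to BV((0,L))\times\R\times\M([0,L])\times\R\times\M([0,L])
$$
such that, for every $t\in[0,T]$, we have $\sigma_\e(t)\to\sigma(t)$ and
\begin{align*}
u_\e(t)&\rightharpoonup u(t) &&\text{weakly-* in }BV((0,L)),\\
\mu_\e(t):=\e^{-1}(1-\Theta_\e(t))\LL^1&\rightharpoonup\mu(t) &&\text{weakly-* in }\M([0,L]),\\
e_\e(t):=\sigma_\e(t)\Theta_\e(t)/a_1&\to e(t) &&\text{strongly in }L^2((0,L)),\\
p_\e(t):=\sigma_\e(t)\mu_\e(t)/a_0&\rightharpoonup p(t) &&\text{weakly-* in }\M([0,L]).
\end{align*}
The effective compliance $c:=\mu/a_0+\LL^1/a_1$ is non-negative and non-decreasing in time. Properties i--vi below hold at every time, and vii at almost every time:
\begin{enumerate}[label=\roman*.,leftmargin=*,parsep=0.05cm]
\item Additive Decomposition: $Du(t)=e(t)\LL^1+p(t)\res(0,L)$;
\item Relaxed Dirichlet Condition: $p(t)\res\{0,L\}=(w(t)-u(t))(\delta_L-\delta_0)$;
\item Constitutive Equation: $\sigma(t)=a_1e(t)$;
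\item Equilibrium Equation: $\sigma'(t)=0$;
\item Stress Constraint: $\sigma(t)\in[-k,k]$;
\item Constitutive Equation of damage: $Du(t)=\sigma(t)\,c(t)\res(0,L)$;
\item Griffith Evolution Law: $\big(k^2-\sigma(t)^2\big)\,\dot c(t)=0$.
\end{enumerate}
Moreover, for every $t\in[0,T]$,
\begin{equation}\label{eq:limit}
c(t)([0,L])=C(t):=\max\Big\{C_*,\frac{m(t)}{k}\Big\}\qquad\text{and}\qquad\sigma(t)=\frac{g(t)}{C(t)}.
\end{equation}
\end{thm}

As in \cite{B}, which follows \cite{DMDSM}, a triple $(u,e,p)$ is called a \emph{quasi-static evolution of perfect plasticity} if i--v hold, if $p$ has bounded variation in time, and if for every $t\in[0,T]$
\begin{equation}\label{eq:EB}
\frac12\int_0^La_1e(t)^2\,dx+k\,\V(p;0,t)=\frac12\int_0^La_1e(0)^2\,dx+\int_0^t\!\!\int_0^L\sigma\,\dot w'\,dx\,ds.
\end{equation}
Here $\V(p;s,t)$ is the variation of $p$ on $[s,t]$ for the norm of $\M([0,L])$. The second statement is \cite[Theorem 1.2]{B}.

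\begin{thm}\label{thm:plastic}
The triple $(u,e,p)$ of Theorem \ref{thm:damage} is a quasi-static evolution of perfect plasticity if and only if
\begin{equation}\label{eq:criterion}
\text{for all }0\le s<t\le T,\qquad |g(t)|<|g(s)|\ \Longrightarrow\ |g(t)|\le kC_*.
\end{equation}
\end{thm}

The only earlier proof we know of is that of \cite{B} (our comparisons refer to its arXiv version). It passes to the limit first and identifies the limit afterwards. The stress constraint comes from the convex envelope of the energy density and a measurable selection. The initial state comes from an extension of the $\Gamma$-convergence theorem of \cite{BIR} to Dirichlet data. Continuity in time, absolute continuity and the Griffith law are then extracted, one after the other, from the limit energy identity.

We solve the problem at fixed $\e$ instead. Proposition \ref{prop:formula} shows that, for small $\e$, \emph{every} evolution satisfies
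$$
\int_0^L\frac{dx}{a_\e(t)}=\max\Big\{C_*,\frac{m(t)}{k_\e}\Big\},\qquad\text{where }k_\e\to k.
$$
The proof consists of a minimization in one real variable and a summation by parts, and it requires no continuity in time of the evolution. This formula replaces all the steps listed above. Apart from textbook facts, nothing is quoted in the proofs.

Several ingredients have a history. Running maxima are classical internal variables in damage mechanics \cite{SJ}. Explicit one-dimensional damage evolutions are computed in \cite{BCGS} by reduction to scalar unknowns. Energetic solutions of scalar rate-independent systems under monotone loads are described through monotone envelopes in \cite{RS}, and the link between minimality and damage thresholds is the subject of \cite{GL}. The relation between stress and total compliance, the threshold $k_\e$ and, in an equivalent form, the criterion of Lemma \ref{lem:saturation} all appear in \cite{B}, and are proved again here. Our contribution is the direct derivation of the formula for arbitrary evolutions and non-monotone loads, and the deduction of both theorems from it.

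\subsection{Organization of the paper}
Section \ref{sec:notation} fixes the notation. The formula for the total compliance is established in Section \ref{sec:FG}. Theorems \ref{thm:damage} and \ref{thm:plastic} are proved in Sections \ref{sec:limit} and \ref{sec:EB}. Section \ref{sec:ccl} observes that the formula characterizes the evolutions.

\section{Notation and preliminaries}\label{sec:notation}

\noindent\textbf{Measures and functions of bounded variation.}
We write $\LL^1$ for the Lebesgue measure on $(0,L)$ and $\M([0,L])$ for the dual of $C^0([0,L])$, with norm $\|\nu\|=|\nu|([0,L])$. If non-negative measures $\nu_n$ converge weakly-* to $\nu$, then their masses converge, and $\nu_n([0,x])\to\nu([0,x])$ for all but countably many $x$. The function $x\mapsto\nu([0,x])$ belongs to $BV((0,L))$ and depends linearly and continuously on $\nu$. Its derivative is $\nu\res(0,L)$, and its traces at $0$ and $L$ are $\nu(\{0\})$ and $\nu([0,L))$. A bounded sequence in $BV$ which converges in $L^1$ converges weakly-* in $BV$.

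\medskip
\noindent\textbf{Time derivatives.}
Dots and primes denote derivatives in time and space. An absolutely continuous map with values in $\M([0,L])$ has a weak-* derivative at almost every time \cite[Theorem 7.1]{DMDSM}, and this is the meaning of $\dot c$. The function $g$ is absolutely continuous, with $\dot g=\int_0^L\dot w'\,dx$. So is $m$, because
\begin{equation}\label{eq:m}
0\le m(t)-m(s)\le\int_s^t|\dot g|\,dr\qquad\text{for }s\le t.
\end{equation}

\medskip
\noindent\textbf{Elastic equilibrium.}
Let $a>0$ with $a,1/a\in L^\infty((0,L))$. We call $y:=\int_0^L a^{-1}dx$ the \emph{total compliance} of $a$. Every $v\in w(t)+H^1_0((0,L))$ satisfies $\int_0^Lv'\,dx=g(t)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:series}
\min_{v\in w(t)+H^1_0}\int_0^La|v'|^2\,dx=\frac{g(t)^2}{y},\qquad\text{attained exactly when }av'=\frac{g(t)}{y}.
\end{equation}

\medskip
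\noindent\textbf{Summation by parts.}
Let $\varphi$ be absolutely continuous and $\psi$ monotone on $[0,t]$, and let $t_i:=it/n$. Then
\begin{equation}\label{eq:parts}
\int_0^t\dot\varphi\,\psi\,ds-\big[\varphi\psi\big]_0^t=\lim_{n\to\infty}\sum_{i=1}^n\varphi(t_{i-1})\big(\psi(t_{i-1})-\psi(t_i)\big).
\end{equation}
Indeed, the sum equals $\sum_i\psi(t_i)\int_{t_{i-1}}^{t_i}\dot\varphi\,ds-[\varphi\psi]_0^t$, and dominated convergence applies since $\psi$ is bounded and continuous almost everywhere.

\section{Francfort and Garroni's model and its total compliance}\label{sec:FG}

The evolutions of \cite{FG} take the following form in dimension one. These are the properties listed in \cite[Proposition 3.1]{B}, and they are our only hypothesis.

\begin{defn}\label{def:FG}
Let $0<\e a_0<a_1$. A \emph{brittle damage evolution} consists of
$$
u_\e(t)\in w(t)+H^1_0((0,L)),\qquad\Theta_\e(t)\in L^\infty((0,L);[0,1]),\qquad a_\e=\Big(\frac{1-\Theta_\e}{\e a_0}+\frac{\Theta_\e}{a_1}\Big)^{-1},
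$$
for $t\in[0,T]$, with $\Theta_\e$ non-increasing in time. Setting
$$
\E_\e(t):=\frac12\int_0^La_\e(t)|u_\e'(t)|^2\,dx+\frac\kappa\e\int_0^L(1-\Theta_\e(t))\,dx,
$$
we require the following for all $t\in[0,T]$ and $\theta\in L^\infty((0,L);[0,1])$.

\smallskip
\noindent\textbf{Initial Minimality:} for all $v\in w(0)+H^1_0((0,L))$,
\begin{equation}\label{eq:initial}
\E_\e(0)\le\frac12\int_0^L\Big(\frac{\theta}{\e a_0}+\frac{1-\theta}{a_1}\Big)^{-1}|v'|^2\,dx+\frac\kappa\e\int_0^L\theta\,dx.
\end{equation}
\textbf{One-sided Minimality:} for all $v\in w(t)+H^1_0((0,L))$,
\begin{equation}\label{eq:onesided}
\frac12\int_0^La_\e(t)|u_\e'(t)|^2\,dx\le\frac12\int_0^L\Big(\frac{\theta}{\e a_0}+\frac{1-\theta}{a_\e(t)}\Big)^{-1}|v'|^2\,dx+\frac\kappa\e\int_0^L\theta\,\Theta_\e(t)\,dx.
\end{equation}
\textbf{Energy Balance:}
\begin{equation}\label{eq:balance}
\E_\e(t)=\E_\e(0)+\int_0^t\!\!\int_0^La_\e u_\e'\,\dot w'\,dx\,ds.
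\end{equation}
\end{defn}

Since $\e\searrow0$, we may assume from now on that
\begin{equation}\label{eq:small}
\e a_0\le a_1/2\qquad\text{and}\qquad\e a_0\,m(T)\le kL.
\end{equation}
Let $k_\e:=k\,(1-\e a_0/a_1)^{-1/2}$, so that $k\le k_\e\le\sqrt2\,k$ and $k_\e\to k$. The expression of $a_\e$ can be rewritten in either of the forms
\begin{equation}\label{eq:affine}
\frac1{a_\e}-\frac1{a_1}=\frac{2\kappa}{\e k_\e^2}\,(1-\Theta_\e),\qquad\frac1{\e a_0}-\frac1{a_\e}=\frac{2\kappa}{\e k_\e^2}\,\Theta_\e.
\end{equation}
Thus the cost of damage is proportional to the compliance it creates, wherever the damage is located. This makes the problem scalar.

\begin{prop}\label{prop:formula}
Consider any brittle damage evolution, and let $C_\e(t)$ be the total compliance of $a_\e(t)$. For every $t\in[0,T]$,
\begin{equation}\label{eq:formula}
C_\e(t)=\max\Big\{C_*,\frac{m(t)}{k_\e}\Big\}\qquad\text{and}\qquad\sigma_\e(t)=\frac{g(t)}{C_\e(t)}.
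\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and put $M:=\max\{C_*,m(t)/k_\e\}$.

\smallskip
\emph{Step 1: minimality gives $C_\e(0)\le M\le C_\e(t)$.}
By \eqref{eq:onesided} with $\theta=0$, at each time $u_\e$ is the minimizer in \eqref{eq:series} for $a=a_\e$. Hence $\sigma_\e=g/C_\e$ and, by \eqref{eq:affine},
\begin{equation}\label{eq:energy}
2\E_\e=\frac{g^2}{C_\e}+k_\e^2\,(C_\e-C_*).
\end{equation}
For a general $\theta$, \eqref{eq:affine} shows that the competing stiffness in \eqref{eq:onesided} has total compliance
$$
y=C_\e(t)+\frac{2\kappa}{\e k_\e^2}\int_0^L\theta\,\Theta_\e(t)\,dx,
$$
which ranges over $[C_\e(t),L/(\e a_0)]$ as $\theta$ varies. After minimization in $v$ by \eqref{eq:series}, condition \eqref{eq:onesided} therefore says that $C_\e(t)$ minimizes
$$
F_t(y):=\frac{g(t)^2}{y}+k_\e^2\,y
$$
on this interval. In the same way, \eqref{eq:initial} says that $C_\e(0)$ minimizes $F_0$ on $[C_*,L/(\e a_0)]$. The function $F_t$ decreases strictly up to $|g(t)|/k_\e$ and increases strictly afterwards, and $|g(t)|/k_\e\le L/(\e a_0)$ by \eqref{eq:small}. As this applies at every time,
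\begin{equation}\label{eq:stable}
C_\e(0)=\max\{C_*,|g(0)|/k_\e\}\qquad\text{and}\qquad|g|\le k_\e C_\e\quad\text{on }[0,T].
\end{equation}
Since $C_\e$ is non-decreasing, we get $C_\e(0)\le M\le C_\e(t)$.

\smallskip
\emph{Step 2: the energy balance gives $C_\e(t)\le M$.}
By \eqref{eq:energy}, equation \eqref{eq:balance} reads
\begin{equation}\label{eq:scalar}
k_\e^2\big(C_\e(t)-C_\e(0)\big)=\int_0^t\frac{2g\dot g}{C_\e}\,ds-\Big[\frac{g^2}{C_\e}\Big]_0^t.
\end{equation}
By \eqref{eq:parts} with $\varphi=g^2$ and $\psi=1/C_\e$, the right-hand side equals
$$
\lim_{n\to\infty}\sum_{i=1}^n\int_{C_\e(t_{i-1})}^{C_\e(t_i)}\frac{g(t_{i-1})^2}{y^2}\,dy.
$$
In the $i$-th integral, $|g(t_{i-1})|$ is at most $k_\e y$ by \eqref{eq:stable}, and at most $k_\e M$ by the definition of $M$. Consequently
$$
C_\e(t)-C_\e(0)\le\int_{C_\e(0)}^{C_\e(t)}\min\Big\{1,\frac{M^2}{y^2}\Big\}\,dy.
$$
The integrand is less than $1$ for $y>M$, and $M\ge C_\e(0)$. This forces $C_\e(t)\le M$.
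\end{proof}

\section{The limit quasi-static evolution}\label{sec:limit}

Define $C:=\max\{C_*,m/k\}$ and $\sigma:=g/C$. Both are absolutely continuous, by \eqref{eq:m} and the bound $C\ge C_*>0$. Also, $C$ is non-decreasing and $|\sigma|\le k$. The Griffith law will follow from an elementary property of running maxima.

\begin{lem}\label{lem:constant}
The function $C$ is locally constant on the relatively open set $U:=\{t\in[0,T]:|\sigma(t)|<k\}$.
\end{lem}

\begin{proof}
Each $t\in U$ has a neighbourhood $[r,s]$ in $[0,T]$ on which $|g|<kC(t)$. In the identity $C(s)=\max\{C(r),\max_{[r,s]}|g|/k\}$, the second entry is then smaller than $C(t)\le C(s)$. Hence $C(s)=C(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:damage}]
\emph{Stress and damage.}
By Proposition \ref{prop:formula}, $C_\e\to C$ and $\sigma_\e\to\sigma$ at every time. By \eqref{eq:affine},
$$
\|\mu_\e(t)\|=\frac{k_\e^2}{2\kappa}\big(C_\e(t)-C_*\big)\longrightarrow a_0\big(C(t)-C_*\big).
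$$
The measures $\mu_\e$ are non-negative and non-decreasing in time, so $\|\mu_\e(t)-\mu_\e(s)\|=\|\mu_\e(t)\|-\|\mu_\e(s)\|$ for $s\le t$. In view of \eqref{eq:formula} and \eqref{eq:m}, the maps $\mu_\e$ are uniformly bounded and equicontinuous in norm. Closed balls of $\M([0,L])$ are weakly-* compact and metrizable. The Arzel\`a--Ascoli theorem thus yields a subsequence along which $\mu_\e(t)\rightharpoonup\mu(t)$ for all $t$. The limit $\mu$ is non-negative and non-decreasing, whence
\begin{equation}\label{eq:mass}
\|\mu(t)\|=a_0\big(C(t)-C_*\big),\qquad\|\mu(t)-\mu(s)\|=a_0\,|C(t)-C(s)|.
\end{equation}
This proves \eqref{eq:limit} and the absolute continuity of $\mu$ and $c$. By \eqref{eq:mass} and Lemma \ref{lem:constant}, $\dot c=0$ on $U$. Since $\sigma^2=k^2$ outside $U$, property vii follows.

\smallskip
\emph{Strains.}
Set $e:=\sigma/a_1$ and $p:=\sigma\mu/a_0$. These maps are absolutely continuous, properties iii--v are immediate, and $p_\e(t)\rightharpoonup p(t)$. Moreover $e_\e(t)\to e(t)$ in $L^2$, because $\int_0^L(1-\Theta_\e(t))^2\,dx\le\e\|\mu_\e(t)\|\to0$.

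\smallskip
\emph{Displacement.}
By \eqref{eq:affine}, the non-negative measures $c_\e:=a_\e^{-1}\LL^1=\LL^1/a_1+2\kappa k_\e^{-2}\mu_\e$ converge weakly-* to $c$ at every time. Hence, for every $t$ and almost every $x$,
$$
u_\e(t)(x)=w(t)(0)+\sigma_\e(t)\,c_\e(t)([0,x])\longrightarrow w(t)(0)+\sigma(t)\,c(t)([0,x])=:u(t)(x).
$$
As $\int_0^L|u_\e'(t)|\,dx=|g(t)|$, the functions $u_\e(t)$ are bounded in $L^\infty$ and in $BV$. They therefore converge in $L^1$ and weakly-* in $BV$. The formula defining $u$ shows that it is absolutely continuous with values in $BV((0,L))$ and that vi holds. Since $\sigma c=e\LL^1+p$, property i holds too. Finally, $\sigma(t)c(t)([0,L])=g(t)$, so the traces of $u(t)$ are
$$
u(t)(0)=w(t)(0)+p(t)(\{0\}),\qquad u(t)(L)=w(t)(L)-p(t)(\{L\}),
$$
which is ii.
\end{proof}

\section{Energy Balance}\label{sec:EB}

Since $p$ is absolutely continuous and i--v hold, the limit is perfectly plastic exactly when \eqref{eq:EB} holds. Let
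$$
P(t):=p(t)([0,L])=\sigma(t)\big(C(t)-C_*\big).
$$
Then $g=C_*\sigma+P$, the elastic energy is $C_*\sigma^2/2$, and the power of the load is $\sigma\dot g=C_*\sigma\dot\sigma+\sigma\dot P$. Thus \eqref{eq:EB} is equivalent to
\begin{equation}\label{eq:flow}
k\,\V(p;0,t)=\int_0^t\sigma\dot P\,ds\qquad\text{for all }t\in[0,T].
\end{equation}

\begin{lem}\label{lem:saturation}
Condition \eqref{eq:flow} holds if and only if the continuous non-negative function
$$
h:=(k-|\sigma|)(C-C_*)=k(C-C_*)-|P|
$$
vanishes on $[0,T]$.
\end{lem}

\begin{proof}
Assume \eqref{eq:flow}. For $s\le t$, the additivity of the variation gives $k|P(t)-P(s)|\le k\V(p;s,t)=\int_s^t\sigma\dot P\,dr$. Hence $k|\dot P|\le\sigma\dot P$ almost everywhere, and $\dot P=0$ almost everywhere on $U$. So $P$ is locally constant on $U$, and by Lemma \ref{lem:constant} so is $h$. For $\lambda>0$, the closed set $\{h=\lambda\}$ is contained in $U$, and is therefore also open in $[0,T]$. It does not contain $0$, because $C(0)$ equals $C_*$ or $|g(0)|/k$. It is thus empty.

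Conversely, assume $h=0$. On the (possibly empty) interval $\{C>C_*\}$, the continuous function $\sigma$ has modulus $k$, so it equals a constant $\bar\sigma\in\{-k,k\}$. On the complementary interval, $C=C_*$ and $\mu=0$. Hence $p=\bar\sigma\mu/a_0$ on all of $[0,T]$, and $\sigma\dot P=k^2\dot C$ almost everywhere. By \eqref{eq:mass}, both sides of \eqref{eq:flow} equal $k^2(C(t)-C(0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plastic}]
By \eqref{eq:limit}, $h(t)>0$ if and only if
$$
m(t)>\max\{kC_*,|g(t)|\}.
$$
If \eqref{eq:criterion} fails, there are $s<t$ with $kC_*<|g(t)|<|g(s)|$, and then $h(t)>0$. Conversely, if $h(t)>0$, choose $s<t$ with $|g(s)|=m(t)$. The intermediate value theorem gives $r\in(s,t)$ with $kC_*<|g(r)|<|g(s)|$, so \eqref{eq:criterion} fails. Thus \eqref{eq:criterion} is equivalent to $h=0$, and Lemma \ref{lem:saturation} concludes the proof.
\end{proof}

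\section{Concluding remarks}\label{sec:ccl}

Proposition \ref{prop:formula} has a converse. Under \eqref{eq:small}, take any $\Theta_\e$ with values in $[0,1]$, non-increasing in time, whose total compliance is given by \eqref{eq:formula}. Let $u_\e(t)$ be the corresponding minimizer in \eqref{eq:series}. Then \eqref{eq:stable} holds, and the computation of Step 1 gives both minimality conditions. The proof of Lemma \ref{lem:constant}, with $k_\e$ in place of $k$, gives $(k_\e^2-g^2/C_\e^2)\,\dot C_\e=0$ almost everywhere, and \eqref{eq:scalar} follows by the chain rule. We have thus described all brittle damage evolutions for small $\e$.

For instance, let $d_\e:=\e k_\e^2(C_\e-C_*)/(2\kappa)$, which takes values in $[0,L]$. One may choose for $1-\Theta_\e(t)$ the characteristic function of $(0,d_\e(t))$, or that of $(L-d_\e(t),L)$. In particular, the existence theorem of \cite{FG} is not needed in this setting. These two choices lead to $\mu=a_0(C-C_*)\delta_0$ and $\mu=a_0(C-C_*)\delta_L$ respectively. Alternating between them shows that the subsequence in Theorem \ref{thm:damage} cannot be avoided once $m(T)>kC_*$. It only serves to locate the damage: by \eqref{eq:formula}, the stress and the total compliance converge along the whole family.

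\begin{thebibliography}{99}

\bibitem{BIR} J.-F. Babadjian, F. Iurlano, F. Rindler, \emph{Concentration versus oscillation effects in brittle damage}, Comm. Pure Appl. Math. \textbf{74} (2021), 1803--1854.

\bibitem{B} \'E. Bonhomme, \emph{Perfect plasticity versus damage: an unstable interaction between irreversibility and $\Gamma$-convergence through variational evolutions}, ESAIM Control Optim. Calc. Var. \textbf{30} (2024), Paper No. 34; arXiv:2306.08452.

\bibitem{BCGS} A. Braides, B. Cassano, A. Garroni, D. Sarrocco, \emph{Quasi-static damage evolution and homogenization: a case study of non-commutability}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{33} (2016), 309--328.

\bibitem{DMDSM} G. Dal Maso, A. DeSimone, M. G. Mora, \emph{Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 237--291.

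\bibitem{FG} G. A. Francfort, A. Garroni, \emph{A variational view of partial brittle damage evolution}, Arch. Ration. Mech. Anal. \textbf{182} (2006), 125--152.

\bibitem{FM} G. A. Francfort, J.-J. Marigo, \emph{Stable damage evolution in a brittle continuous medium}, Eur. J. Mech. A Solids \textbf{12} (1993), 149--189.

\bibitem{GL} A. Garroni, C. J. Larsen, \emph{Threshold-based quasi-static brittle damage evolution}, Arch. Ration. Mech. Anal. \textbf{194} (2009), 585--609.

\bibitem{MRS} A. Mielke, T. Roub\'\i\v{c}ek, U. Stefanelli, \emph{$\Gamma$-limits and relaxations for rate-independent evolutionary problems}, Calc. Var. Partial Differential Equations \textbf{31} (2008), 387--416.

\bibitem{RS} R. Rossi, G. Savar\'e, \emph{A characterization of energetic and BV solutions to one-dimensional rate-independent systems}, Discrete Contin. Dyn. Syst. Ser. S \textbf{6} (2013), 167--191.

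\bibitem{SJ} J. C. Simo, J. W. Ju, \emph{Strain- and stress-based continuum damage models. I. Formulation}, Internat. J. Solids Structures \textbf{23} (1987), 821--840.

\end{thebibliography}

\end{document}
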